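\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\polylog}{polylog}

\title{Separating General Expirations from the Sliding Window Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study streams in which every item announces its own expiration time. Blank et al.~\cite{BCH26} left open whether any problem needs more space in this model than in the sliding window setting, where items expire in order of arrival. We show that the gap can be exponential. Deciding whether the active intervals of a stream share a point or include three disjoint ones takes $O(\log n)$ bits if they expire in order, and $\Omega(n)$ bits otherwise. With $d+1$ disjoint intervals in place of three, and expiration times up to $T$, the space complexity is $T^{1/d}$ up to factors polynomial in $d\log T$. As a result, the best ratio for interval selection in polylogarithmic space rises from a constant to $\Theta(\log T/\log\log T)$. We also identify two classes of problems that have no such gap: functions that must be computed exactly, and the smooth functions of Braverman and Ostrovsky.
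\end{abstract}

\section{Introduction}

Many data streams consist of items that matter only for a limited time. The standard abstraction is the sliding window model~\cite{DGIM02}, in which a query concerns only the most recent items. Two general methods turn insertion-only algorithms into sliding window algorithms. One keeps a few copies of the algorithm, started at different times~\cite{BO07,KR22}. The other builds an \emph{online coreset} of the reversed stream~\cite{BDM20,WZZ23,CJY25}. Both use the fact that the active items form a suffix of the stream.

\textbf{The expiration model.}
The active items do not form a suffix when lifetimes vary, or when items with equal lifetimes are delayed in transit. In the \emph{expiration model} of Blank et al.~\cite{BCH26}, each item arrives with an arbitrary expiration time, and the algorithm is not notified when that time comes. Expirations are \emph{consistent} if items expire in their order of arrival. Consistent expirations include both sequence-based and timestamp-based sliding windows.

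\textbf{Interval selection.}
Given a family of intervals on a line, let $\OPT$ be the largest number of pairwise disjoint intervals in it. This is also the smallest number of points that pierce all of the intervals. The problem is a basic scheduling task and a standard test case for streaming algorithms. It has a $2$-approximation in insertion-only streams~\cite{EHR16,CP17} and an $(\frac{11}{3}+\eps)$-approximation in sliding windows~\cite{AK24}, both in space nearly proportional to $\OPT$.

\subsection{Our Results}

Blank et al.\ gave algorithms for counting, sampling, diameter and $k$-center under general expirations. They noted that they knew of no strict separation in space between consistent and general expirations, and they asked which problems, if any, become harder. This is the question that we settle:
\begin{quote}
Does any problem need substantially more space when items may expire out of order?
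\end{quote}
Throughout, a stream has at most $n$ items, expiration times lie in $[T]$, and interval endpoints lie in $[U]$. Our main result is the following lower bound.

\begin{theorem}\label{thm:lb}
Let $d\ge1$ and $B\ge2$ be integers, and let $n=dB+1$, $T=B^d$ and $U=(d+1)B^d$. Any randomized algorithm in the expiration model that distinguishes $\OPT=1$ from $\OPT=d+1$ with probability at least $\frac23$ uses at least $B/(13d^2)$ bits. This holds even if the stream is a concatenation of $d$ consistent streams.
\end{theorem}

The proof builds on the idea that Cohen-Addad, Jiang, Yang, Zhang and Zhou~\cite{CJY25} used to separate sliding windows from insertion-only streams for fair clustering. They encode a bit string in the stream and move the edge of the window to a queried position, so that the single bit at the edge decides the optimum. A window has only one edge, and for interval selection one edge can hide only a constant factor. A stream made of $d$ consistent runs has $d$ edges. We place the expiration times of each run inside one gap between the expiration times of the previous run, so a single query time cuts every run at an independently chosen position. We nest the endpoints in the same way. The $d$ intervals at the cuts are then pairwise disjoint, while all other active intervals share a point. The formal proof is in Appendix~\ref{app:lb}.

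For comparison, the standard restarting technique gives the following bounds. We include the short proof so that both sides of the separation are established in the same model.

\begin{proposition}\label{prop:consistent}
Under consistent expirations, a deterministic algorithm distinguishes $\OPT\le1$ from $\OPT\ge3$ with $O(\log(UT))$ bits, and a randomized algorithm gives a $12$-approximation of $\OPT$ with $\polylog(nUT)$ bits.
\end{proposition}

Taking $d=2$ yields a problem that needs $O(\log n)$ bits under consistent expirations and $\Omega(n)$ bits in general. In the hard streams, the sequence of expiration times decreases only once. Informally:
\begin{quote}
\centering
One step out of order can raise the space from logarithmic to linear.
\end{quote}
Taking $d$ larger shows that \emph{every} constant approximation ratio needs $\Omega(n)$ bits, with $T$ and $U$ polynomial in $n$. Our next result shows that the tradeoff in Theorem~\ref{thm:lb} is the right one. In its statement, a $c$-estimator is an insertion-only $c$-approximation algorithm; see Section~\ref{sec:prelim} for the definitions.

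\begin{theorem}\label{thm:sub}
Let $1\le d\le\log T$ be an integer. The following hold under general expirations.
\begin{enumerate}
\item A deterministic algorithm distinguishes $\OPT\le1$ from $\OPT\ge d+1$ with $O(d\,T^{1/d}\log(UT))$ bits.
\item Every $M$-bounded subadditive function that has a $c$-estimator with $s$ bits has a $2c^3d$-approximation with $O(d^2\,T^{1/d}s\log M\log(nT))$ bits.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:polylog}
Let $n=U=T^2$. The best ratio for approximating $\OPT$ with $\polylog T$ bits is $O(1)$ under consistent expirations and $\Theta(\log T/\log\log T)$ under general expirations.
\end{corollary}

\textbf{Problems without a gap.}
Our separating problem involves a constant-factor approximation. The last two theorems show that two natural alternatives cannot give such a separation. The first concerns the smooth histogram framework, which~\cite{BCH26} remark does not appear to apply to general expirations. For functions of the multiset of active items it does apply, with a logarithmic loss in the accuracy parameter. The estimator is a black box and need not be mergeable.

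\begin{theorem}\label{thm:smooth}
Let $0<\eps<1$ and $\alpha=\eps/\lceil\log T\rceil$. Suppose that $f$ is $M$-bounded and $(\alpha,\beta)$-smooth, and has a $(1+\beta/8)$-estimator with $s$ bits. Then under general expirations one can compute a value in $[(1-\eps)f,f]$ with $O(\beta^{-1}s\log M\log^2T\log n)$ bits.
\end{theorem}

For example, one can take $\beta=\alpha$ for every monotone submodular function, and $\beta=\alpha^p/p$ for the $\ell_p$ norm of the frequency vector when $p\ge1$~\cite{BO07}. The second theorem covers all exact problems.

\begin{theorem}\label{thm:exact}
Let $f$ be any function defined on all finite multisets over a finite universe. Suppose that a randomized algorithm computes $f$ exactly with $S$ bits on consistent streams with at most $2n$ items and expiration times in $[2n+1]$. Then a deterministic algorithm computes $f$ on all streams of at most $n$ items, with general expirations, and retains at most $13S$ items and their expiration times.
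\end{theorem}

Theorem~\ref{thm:exact} bounds only the memory carried between arrivals, and its algorithm is not time-efficient. We do not determine whether a non-smooth function with a sliding window approximation scheme can be hard under general expirations.

\subsection{Related Work}

\textbf{Expirations and out-of-order streams.}
For $k$-center, the published ratios in the two models differ. The ratio is $(6k+2)(1+\eps)$ under general expirations~\cite{BCH26} (see also~\cite{MPPP26}), and $4+\eps$ in sliding windows~\cite{SWk26}. These results do not give a separating lower bound. For deterministic comparison-based algorithms, a logarithmic gap for approximate counting can be read off from the quantile lower bound of~\cite{CV20}. Our lower bound counts bits and allows randomness.

Closely related models were studied earlier as asynchronous streams~\cite{TXB06,BT07,CKT08} and as correlated aggregates~\cite{TW12}. In particular, Tirthapura and Woodruff~\cite{TW12} give a general method for a class of superadditive aggregates with mergeable sketches, which covers high frequency moments and $\ell_2$ heavy hitters. Our algorithm takes its tree of time ranges from these works and from the q-digest~\cite{SBAS04}, and its test for discarding a range from smooth histograms~\cite{BO07,KR22}. The new ingredient is to copy states instead of merging them, together with the covering property of Lemma~\ref{lem:main}. Theorem~\ref{thm:exact} uses the reverse-order online coresets of~\cite{BDM20,WZZ23,CJY25}. It is similar in spirit to the equivalence between streaming and distributed computation of total symmetric functions in~\cite{FMS10}.

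\textbf{Lower bounds for intervals.}
Stacks of pairwise intersecting intervals that encode a bit string go back to~\cite{EHR16}. Cormode, Dark and Konrad~\cite{CDK19} introduced the chained index problem to combine several such stacks, and its communication complexity is now well understood~\cite{FNSZ20,Sun25}. The closest work to Theorem~\ref{thm:lb} is that of Alexandru and Konrad~\cite{AK24}. They let a prefix of a stack expire, which rules out ratios below $2$ for unit intervals in sliding windows and essentially gives our case $d=1$. With a three-player chain they rule out ratios below $\frac52$ for general intervals. Nesting the expiration times is what lets us keep $\OPT=1$ in the negative case for any number of players.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notations.}
We write $[m]=\{1,\dots,m\}$, take logarithms to base $2$, and assume $n,T,M\ge2$. Items are identified by their positions in the stream, so two items with equal data are distinct. A function $f$ of a set of items depends only on the multiset of their data. A $c$-approximation of $f$ is a value in $[f/c,f]$. Intervals are closed and may be single points.

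\textbf{Streaming model.}
Each item $y$ has a nonnegative integer arrival time and a larger expiration time $e(y)\in[T]$. Arrival times are nondecreasing. The stream is \emph{consistent} if expiration times are nondecreasing as well. Let $\lambda(y)=e(y)-1$ be the last time at which $y$ is active. For an integer $x$, let
\[
Y_x=\{y:\ y\text{ has arrived and }\lambda(y)\ge x\}.
\]
A query is posed at a time $t\le T$, no earlier than the last arrival, and asks about $Y_t$. A randomized algorithm must answer any fixed query on any fixed stream with probability at least $\frac23$. Space is the number of bits carried between arrivals. The lower bounds hold even if the algorithm gets the current time and its random bits for free.

\begin{definition}
A function $f$ is \emph{$M$-bounded} if it is monotone under inclusion and takes values in $\{0\}\cup[1,M]$ on sets of at most $n$ items. It is \emph{subadditive} if $f(X\cup Z)\le f(X)+f(Z)$ for all $X,Z$. For $0<\beta\le\alpha<1$, it is \emph{$(\alpha,\beta)$-smooth} if for all $Z'\subseteq Z$ and all $C$ disjoint from $Z$,
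\[
f(Z')\ge(1-\beta)f(Z)\quad\Longrightarrow\quad f(Z'\cup C)\ge(1-\alpha)f(Z\cup C).
\]
\end{definition}

\begin{definition}
A \emph{$c$-estimator} for $f$ is an insertion-only algorithm such that, on every fixed sequence of at most $n$ items, its final state determines a $c$-approximation of $f$ with probability at least $\frac23$.
\end{definition}

The median of $O(\log(1/\delta))$ independent copies of an estimator fails with probability at most $\delta$.

The function $\OPT$ is $n$-bounded and subadditive. The function $\min(\OPT,2)$ has a deterministic $1$-estimator with $O(\log U)$ bits, because a nonempty family has $\OPT=1$ exactly when its largest left endpoint is at most its smallest right endpoint. We use one published algorithm, namely the estimator of Cabello and P\'erez-Lantero with their accuracy parameter set to $\frac13$.

\begin{theorem}[\cite{CP17}]\label{thm:cp}
$\OPT$ has a $3$-estimator with $\polylog(nU)$ bits.
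\end{theorem}

Repeated and single-point intervals cause no difficulty here. Replacing the $i$-th interval $[l,r]$ by $[2nl,2nr+i]$ removes both and preserves all intersections.

\section{Histograms over Expiration Times}\label{sec:hist}

A smooth histogram answers a query from a subset of the active items, and the missing items lie in one negligible part of the stream. Theorem~\ref{thm:lb} shows that one part is not enough under general expirations. The main claim of this section is that $d-1$ parts suffice, at the price of a factor $T^{1/d}$ in space.

\begin{lemma}\label{lem:main}
Let $f$ be $M$-bounded and have a $c$-estimator with $s$ bits. Let $K>c$, and let $B\ge2$ and $d\ge1$ be integers with $B^d\ge T$. There is an algorithm for general expirations that satisfies the following with probability at least $0.9$. At query time $t$ it returns a $c$-approximation of $f(X)$ for some $X\subseteq Y_t$, and there are $r\le d-1$ pairs of sets $(Z_i,Z_i')$ such that
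\begin{equation}\label{eq:cover}
Y_t\subseteq X\cup Z_1\cup\dots\cup Z_r,\qquad Z_i'\subseteq Z_i\cap X,\qquad f(Z_i)\le cK\,f(Z_i').
\end{equation}
The algorithm stores $O\big(dB\,(1+\frac{\log M}{\log(K/c)})\big)$ records of $O(sd\log(nB))$ bits each. If the estimator is deterministic, then so is the algorithm, and each record has $O(s+d\log B)$ bits.
\end{lemma}

\textbf{Algorithm for Lemma~\ref{lem:main}.}
We call the integers $0,1,\dots,B^d$ \emph{positions}. For $1\le\ell\le d-1$, the \emph{cells} of level $\ell$ are the sets $[a,b)=[jB^{d-\ell},(j+1)B^{d-\ell})$ with $0\le j<B^\ell$. A position $x$ is \emph{interior} to $[a,b)$ if $a<x<b$. Any two cells are nested or disjoint, which gives the following property.
\begin{equation}\label{eq:laminar}
\text{If $a$ or $b$ is interior to a cell $w$, and $[a,b)$ is a cell, then $w$ strictly contains $[a,b)$.}
\end{equation}

Conceptually, every position $x$ holds the state that the estimator reaches on some set $X_x\subseteq Y_x$, fed in order of arrival. Let $v_x$ be the resulting estimate. The sets $X_x$ start empty and are not themselves stored. Algorithm~\ref{alg:main} gives the update rule. We explain in the proof how to store the states compactly.

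\begin{algorithm}[ht]
\caption{Histogram over expiration times}\label{alg:main}
\begin{algorithmic}
\Procedure{Insert}{$y$}
\State feed $y$ to the state of every position $x\le\lambda(y)$ \Comment{$X_x\gets X_x\cup\{y\}$}
\For{$\ell=1,\dots,d-1$}
\For{each cell $[a,b)$ of level $\ell$}
\If{$v_a\le Kv_b$}
\State \emph{collapse} the cell: copy the state of $b$ to each interior $x$ \Comment{$X_x\gets X_b$}
\EndIf
\EndFor
\EndFor
\EndProcedure
\Procedure{Query}{$t$}
\State \textbf{return} $v_t$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The next lemma describes exactly which items a position has lost. It holds whatever the estimates are.

\begin{lemma}\label{lem:lost}
After each feeding step and after each collapse, the following hold.
\begin{enumerate}
\item[(a)] $X_x\subseteq Y_x$ for all $x$, and $X_{x'}\subseteq X_x$ whenever $x\le x'$.
\item[(b)] An item $y\in Y_x$ is missing from $X_x$ if and only if some cell that contains $\lambda(y)$ and has $x$ in its interior has been collapsed since $y$ arrived.
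\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:lost} in Appendix~\ref{app:lost} and use it now to prove Lemma~\ref{lem:main}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
\textbf{Accuracy of the estimates.}
The sets $X_x$ depend on earlier estimates, so we take a union bound over all sets that could occur. A position is interior to at most $d-1$ cells. By Lemma~\ref{lem:lost}(b), the set $X_x$ is determined by $x$, the current number of arrivals, and the number of arrivals at the last collapse of each of these cells. Hence $X_x$ always belongs to a family $\mathcal F$ that depends only on the input and has size at most $(B^d+1)(n+1)^d$.

Amplify the estimator to failure probability $0.1/((B^d+1)(n+1)^d)$, which takes $O(sd\log(nB))$ bits. Let all copies start from one initial state and use the same coins while they process the same arrival. For each fixed $F\in\mathcal F$, the state reached on $F$ is then a well-defined random variable, distributed as in an ordinary run. With probability at least $0.9$, all of these states give correct estimates. From now on we assume that
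\[
f(X_x)/c\le v_x\le f(X_x)
\]
at all times. A deterministic estimator needs no amplification.

\textbf{The covering property.}
Let $X=X_t$ at query time, and let $u_1\supset u_2\supset\dots\supset u_h$ be the cells that have $t$ in their interior, so $h\le d-1$. Call $u_\ell$ \emph{exposed} if it has been collapsed, and none of $u_1,\dots,u_{\ell-1}$ has been collapsed since the last collapse of $u_\ell$. For each exposed cell $u_\ell=[a,b)$, take the pair $(Z,Z')$ to be $(X_a,X_b)$ at the moment of its last collapse.

We have $Z'\subseteq Z$ by Lemma~\ref{lem:lost}(a). The collapse test gives
\[
f(Z)\le c\,v_a\le cK\,v_b\le cK\,f(Z').
\]
By~\eqref{eq:laminar}, every cell with $b$ in its interior is among $u_1,\dots,u_{\ell-1}$. So $X_b$ has only grown since that moment, and at query time $Z'\subseteq X_b\subseteq X_t$.

Now let $y\in Y_t\setminus X_t$. By Lemma~\ref{lem:lost}(b), some $u_\ell$ contains $\lambda(y)$ and was collapsed after $y$ arrived. Choose the smallest such $\ell$ and write $u_\ell=[a,b)$. The cells $u_1,\dots,u_{\ell-1}$ also contain $\lambda(y)$, so none of them was collapsed after $y$ arrived. In particular, $u_\ell$ is exposed. By~\eqref{eq:laminar}, no cell with $a$ in its interior was collapsed after $y$ arrived. Since $\lambda(y)\ge t>a$, Lemma~\ref{lem:lost}(b) shows that $y\in X_a$ at the last collapse of $u_\ell$. Thus $y$ lies in the set $Z$ of an exposed cell, which proves~\eqref{eq:cover}.

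\textbf{Space.}
Partition the positions into ranges of consecutive positions that share a state. For each range we store one record, which holds the endpoints of the range and the state. Call $x$ a \emph{cut} if $x$ and $x+1$ lie in different ranges.

Feeding $y$ adds at most one cut, at $\lambda(y)$. Collapsing a cell with no interior cut changes nothing, so such cells can be skipped. Collapsing any other cell $[a,b)$ removes all of its interior cuts and adds at most the cut $a$. It therefore suffices to bound the number of cuts at the end of an update.

Call a cell \emph{open} if it failed the test $v_a\le Kv_b$ during this update. A cell that is not open has no interior cut at the end of the update, because collapses of smaller cells cannot create one. There are at most $B$ cuts that are interior to no cell, since such cuts are multiples of $B^{d-1}$. Charge every other cut to the smallest cell that has it in its interior. That cell is open. If its level is $\ell$, then the cut is a multiple of $B^{d-\ell-1}$, so each open cell receives fewer than $B$ charges.

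Finally, fix a level. Collapses at this level or a deeper one do not affect the endpoints of its cells. An open cell $[a,b)$ satisfies
\[
f(X_a)\ge v_a>Kv_b\ge(K/c)f(X_b),
\]
and in particular $f(X_a)\ge1$. By Lemma~\ref{lem:lost}(a), $f(X_x)$ is nonincreasing in $x$, and it is at most $M$. Hence the level has at most $1+\log M/\log(K/c)$ open cells. Summing over the levels gives the stated number of records. The algorithm aborts if it exceeds this bound, which can happen only when an estimate is wrong.
\end{proof}

\section{Streaming Algorithms}\label{sec:streaming}

We first treat consistent expirations, and then apply Lemma~\ref{lem:main} with three choices of parameters.

\begin{proof}[Proof of Proposition~\ref{prop:consistent}]
Fix $R\ge2$ and a $c$-estimator for $\OPT$. Divide the stream into phases and run a fresh copy of the estimator on each phase. If an arriving item $y$ would bring the estimate to at least $R$, end the phase just before $y$ and start the next phase with $y$. We amplify the estimator so that, with probability at least $0.9$, it is correct on all of the at most $n^2$ contiguous parts of the stream. Every phase then has $\OPT<cR$.

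Let $\theta_R$ be the expiration time of the first item of the last completed phase, or $0$ if there is no such phase. Consistency gives two cases at query time $t$.
\begin{itemize}
\item If $t<\theta_R$, then the last completed phase and the item that ended it are all active. Hence $\OPT(Y_t)\ge R$.
\item If $t\ge\theta_R$, then every active item lies in the last completed phase or in the current one. Hence $\OPT(Y_t)$ is at most the sum of the optima of two phases, which is less than $2cR$.
\end{itemize}

For the first claim, take $R=2$ and use the exact estimator for $\min(\OPT,2)$. Every phase has $\OPT\le1$, so the two cases give $\OPT(Y_t)\ge2$ and $\OPT(Y_t)\le2$, respectively. This distinguishes $\OPT\le1$ from $\OPT\ge3$.

For the second claim, use Theorem~\ref{thm:cp} and run the procedure for every power of two $R\in[2,n]$, with failure probability $0.1/\log n$ each. Return $0$ if the last item has expired. Otherwise return the largest $R$ with $t<\theta_R$, or $1$ if there is none. The returned value $R$ is at most $\OPT(Y_t)$. Either $2R>n$ or the second case applies to $2R$, so $\OPT(Y_t)<12R$.
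\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $B=\lceil T^{1/d}\rceil$. Then $2\le B\le2T^{1/d}$ and $d\log B=O(\log T)$.

For the first claim, apply Lemma~\ref{lem:main} to $f=\min(\OPT,2)$ with $c=1$, $M=2$ and $K=\frac32$. This uses $O(dB)$ records of $O(\log(UT))$ bits. If the returned value is $2$, then $\OPT(Y_t)\ge\OPT(X)\ge2$. Otherwise $f(X)\le1$, and~\eqref{eq:cover} gives $f(Z_i)\le\frac32f(Z_i')\le\frac32$ for all $i$. Each of $X,Z_1,\dots,Z_r$ then has $\OPT\le1$, so $\OPT(Y_t)\le r+1\le d$.

For the second claim, apply Lemma~\ref{lem:main} with $K=2c$, and let $v$ be the returned value. By monotonicity, subadditivity and~\eqref{eq:cover},
\[
v\le f(Y_t)\le f(X)+\sum_{i=1}^rf(Z_i)\le\big(1+2c^2(d-1)\big)f(X)\le2c^3d\,v.
\]
There are $O(dB\log M)$ records of $O(sd\log(nT))$ bits each.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polylog}]
The bound for consistent expirations is Proposition~\ref{prop:consistent}. For the upper bound under general expirations, combine Theorems~\ref{thm:sub} and~\ref{thm:cp} with $d=\lceil\log T/\log\log T\rceil$.

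For the lower bound, consider an algorithm that uses at most $\log^CT$ bits for a constant $C\ge1$. Let $B=\lceil\log^{C+3}T\rceil$ and $d=\lfloor\log T/\log B\rfloor$. For large $T$, the instances of Theorem~\ref{thm:lb} satisfy the bounds on $n$, $U$ and $T$, and $B/(13d^2)>\log^CT$. Any ratio below $d+1$ would distinguish $\OPT=1$ from $\OPT=d+1$. So the ratio is at least $d+1=\Omega(\log T/\log\log T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Apply Lemma~\ref{lem:main} with $B=2$, $d=\lceil\log T\rceil$, $c=1+\beta/8$ and $K=c^2$. There are $O(d\beta^{-1}\log M)$ records of $O(sd\log n)$ bits each. Since $cK\le e^{\beta}\le1/(1-\beta)$, we have $f(Z_i')\ge(1-\beta)f(Z_i)$ for all $i$.

Let $X^{(0)}=X$ and $X^{(i)}=X^{(i-1)}\cup Z_i$. Set $C_i=X^{(i-1)}\setminus Z_i$. Then $Z_i'\cup C_i\subseteq X^{(i-1)}$ and $Z_i\cup C_i=X^{(i)}$. Monotonicity and smoothness give $f(X^{(i-1)})\ge(1-\alpha)f(X^{(i)})$. As $Y_t\subseteq X^{(r)}$ and $1/c\ge1-\alpha$, the returned value $v$ satisfies
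\[
f(Y_t)\ge v\ge(1-\alpha)^{r+1}f(Y_t)\ge(1-d\alpha)f(Y_t)=(1-\eps)f(Y_t).\qedhere
\]
\end{proof}

\section{Exact Online Coresets}\label{sec:exact}

We now prove Theorem~\ref{thm:exact}. The algorithm keeps an exact online coreset of the items, taken in decreasing order of expiration time. If this coreset were large, it would itself give a hard instance with consistent expirations.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $+$ for the union of multisets. Say that an item $y$ is \emph{needed after} a multiset $P$ if some multiset $W$ of at most $n$ elements satisfies $f(P+y+W)\ne f(P+W)$.

\textbf{The algorithm.}
Maintain a list $Q$. When an item arrives, add it to $Q$ and scan $Q$ in nonincreasing order of expiration time. Delete each item that is not needed after the items already retained in this scan. At query time, return the value of $f$ on the active items of $Q$.

\textbf{Correctness.}
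Fix the stream and the query time $t$. Let $A$ consist of the items with $e(y)>t$ that are either in $Q$ or yet to arrive. Initially $f(A)$ is the correct answer, and at the end it is the returned answer. The set $A$ changes only when an item $y$ with $e(y)>t$ is deleted. At that moment, the set $P$ of items already retained in the scan lies in $A$, because these items expire no earlier than $y$. Thus $A=P+y+W$ with $|W|\le n$. Since $y$ is not needed after $P$, the deletion preserves $f(A)$.

\textbf{Size.}
Let $y_1,\dots,y_h$ be the items retained by a scan, in scan order, so $h\le n$. For each $i$, choose a multiset $W_i$ which witnesses that $y_i$ is needed after $P_i=y_1+\dots+y_{i-1}$.

Suppose that Alice holds $w\in\{0,1\}^h$ and Bob holds $i\in[h]$. Alice runs the assumed algorithm on $y_h,y_{h-1},\dots,y_1$. She inserts them at time $0$, gives $y_j$ the expiration time $2(h-j)+1+w[j]$, and sends the memory state to Bob. He inserts $W_i$ at time $0$ with expiration time $2h+1$, and queries at time $2(h-i)+1$. This stream is consistent and has at most $2n$ items.

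The active multiset is $P_i+y_i+W_i$ if $w[i]=1$, and $P_i+W_i$ otherwise. The function $f$ differs on these two, so Bob learns $w[i]$ with probability at least $\frac23$. Lemma~\ref{lem:chain} with $d=1$ and $B=h$ gives $h\le13S$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AK24} C.-M. Alexandru and C. Konrad. Interval selection in sliding windows. arXiv:2405.09338, 2024.

\bibitem{BCH26} L. Blank, S. Cabello, M. Hajiaghayi, R. Krauthgamer, S. Mahabadi, A. Nusser, J. M. Phillips, and J. Sauer. The expiration streaming model: Diameter, $k$-center, counting, sampling, and friends. In \emph{ICALP}, 2026. arXiv:2509.07587.

\bibitem{BDM20} V. Braverman, P. Drineas, C. Musco, C. Musco, J. Upadhyay, D. P. Woodruff, and S. Zhou. Near optimal linear algebra in the online and sliding window models. In \emph{FOCS}, 2020.

\bibitem{BO07} V. Braverman and R. Ostrovsky. Smooth histograms for sliding windows. In \emph{FOCS}, 2007.

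\bibitem{BT07} C. Busch and S. Tirthapura. A deterministic algorithm for summarizing asynchronous streams over a sliding window. In \emph{STACS}, 2007.

\bibitem{CP17} S. Cabello and P. P\'erez-Lantero. Interval selection in the streaming model. \emph{Theoretical Computer Science}, 702, 2017.

\bibitem{CJY25} V. Cohen-Addad, S. H.-C. Jiang, Q. Yang, Y. Zhang, and S. Zhou. Fair clustering in the sliding window model. arXiv:2503.05173, 2025.

\bibitem{CDK19} G. Cormode, J. Dark, and C. Konrad. Independent sets in vertex-arrival streams. In \emph{ICALP}, 2019.

\bibitem{CKT08} G. Cormode, F. Korn, and S. Tirthapura. Time-decaying aggregates in out-of-order streams. In \emph{PODS}, 2008.

\bibitem{CV20} G. Cormode and P. Vesel\'y. A tight lower bound for comparison-based quantile summaries. In \emph{PODS}, 2020.

\bibitem{DGIM02} M. Datar, A. Gionis, P. Indyk, and R. Motwani. Maintaining stream statistics over sliding windows. \emph{SIAM Journal on Computing}, 31(6), 2002.

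\bibitem{EHR16} Y. Emek, M. M. Halld\'orsson, and A. Ros\'en. Space-constrained interval selection. \emph{ACM Transactions on Algorithms}, 12(4), 2016.

\bibitem{FMS10} J. Feldman, S. Muthukrishnan, A. Sidiropoulos, C. Stein, and Z. Svitkina. On distributing symmetric streaming computations. \emph{ACM Transactions on Algorithms}, 6(4), 2010.

\bibitem{FNSZ20} M. Feldman, A. Norouzi-Fard, O. Svensson, and R. Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. In \emph{STOC}, 2020.

\bibitem{KR22} R. Krauthgamer and D. Reitblat. Almost-smooth histograms and sliding-window graph algorithms. \emph{Algorithmica}, 2022. arXiv:1904.07957.

\bibitem{MPPP26} S. Moretti, P. Pellizzoni, A. Pietracaprina, and G. Pucci. Dynamic $k$-center clustering with lifetimes. arXiv:2603.23348, 2026.

\bibitem{SWk26} Optimal bounds for sliding-window $k$-center. arXiv:2612.12019, 2026.

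\bibitem{SBAS04} N. Shrivastava, C. Buragohain, D. Agrawal, and S. Suri. Medians and beyond: New aggregation techniques for sensor networks. In \emph{SenSys}, 2004.

\bibitem{Sun25} J. Sundaresan. Optimal communication complexity of chained index. In \emph{ITCS}, 2025.

\bibitem{TW12} S. Tirthapura and D. P. Woodruff. A general method for estimating correlated aggregates over a data stream. In \emph{ICDE}, 2012.

\bibitem{TXB06} S. Tirthapura, B. Xu, and C. Busch. Sketching asynchronous streams over a sliding window. In \emph{PODC}, 2006.

\bibitem{WZZ23} D. P. Woodruff, P. Zhong, and S. Zhou. Near-optimal $k$-clustering in the sliding window model. In \emph{NeurIPS}, 2023.

\end{thebibliography}

\appendix

\section{Lower Bounds}\label{app:lb}

We reduce from the following version of the chained index problem. There are $d+1$ players, strings $w_1,\dots,w_d\in\{0,1\}^B$, and indices $j_1,\dots,j_d\in\{0,\dots,B-1\}$. It is promised that $w_1[j_1]=\dots=w_d[j_d]=b$ for some bit $b$. Player $i\le d$ holds $w_i$ and $j_1,\dots,j_{i-1}$. In turn, each of these players sends one message to the next player. Player $d+1$ holds all of the indices and must output $b$.

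Bounds of the following form are known~\cite{CDK19,FNSZ20}, and~\cite{Sun25} improves the dependence on $d$. We give a proof because our players know all earlier indices.

\begin{lemma}\label{lem:chain}
If a public-coin protocol outputs $b$ with probability at least $\frac23$, and each message has at most $2^S$ possible values, then $S\ge B/(13d^2)$.
\end{lemma}

\begin{proof}
For $b\in\{0,1\}$ and $0\le i\le d$, define an input distribution $H_i^b$ as follows. The pairs $(w_l,j_l)$ are independent. Each pair is uniform for $l>i$, and is uniform conditioned on $w_l[j_l]=b$ for $l\le i$. Then $H_0^0=H_0^1$, and $H_d^b$ satisfies the promise with answer $b$. Extend the protocol arbitrarily to inputs outside the promise. By averaging, fix the coins so that the output distributions under $H_d^0$ and $H_d^1$ have total variation distance at least $\frac13$.

We compare $H_{i-1}^b$ with $H_i^b$. The indices $j_1,\dots,j_{i-1}$ and the message received by player $i$ have the same joint distribution in both, and they are independent of $(w_i,j_i)$. Condition on them. The message of player $i$ is now a function $g(w_i)$. The output is a function of $g(w_i)$, $j_i$ and the later pairs, which are independent and uniform in both distributions. The index $j_i$ is also uniform in both. So the distance between the outputs is at most the average over $j$ of
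\[
\Delta_j=d_{\mathrm{TV}}\big(g(w),\ (g(w)\mid w[j]=b)\big),
\]
where $w$ is uniform in $\{0,1\}^B$.

Let $p_j=\Pr[w[j]=1\mid g(w)]$. Bayes' rule gives $\Delta_j=\mathbb E\,|p_j-\frac12|$. By Jensen's and Pinsker's inequalities, $\Delta_j^2\le\frac{\ln2}{2}I(w[j];g(w))$, with information measured in bits. The coordinates of $w$ are independent, so $\sum_jI(w[j];g(w))\le I(w;g(w))\le S$. Therefore
\[
\frac1B\sum_j\Delta_j\le\sqrt{\frac{S\ln2}{2B}}.
\]
There are $2d$ such steps from $H_d^0$ to $H_d^1$. Hence $\frac13\le2d\sqrt{S\ln2/(2B)}$, which gives $S\ge B/(18d^2\ln2)\ge B/(13d^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The players simulate the streaming algorithm and pass on its memory state. All insertions take place at time $0$. Let
\[
t_0=0,\qquad t_i=t_{i-1}+j_iB^{d-i}\quad(1\le i\le d),
\]
so that $t_d$ has base-$B$ digits $j_1,\dots,j_d$. For $0\le i\le d$ we have
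\begin{equation}\label{eq:nest}
t_i\le t_d\le t_i+B^{d-i}-1\le B^d-1.
\end{equation}

Player $i\le d$ knows $t_{i-1}$. For each $a\in\{0,\dots,B-1\}$ with $w_i[a]=1$, in increasing order, she inserts the interval
\[
I_{i,a}=\Big[(d+1)t_{i-1}+i,\ \ (d+1)\big(t_{i-1}+aB^{d-i}\big)+i\Big]
\]
with expiration time $t_{i-1}+(a+1)B^{d-i}$. Player $d+1$ inserts the single point
\[
p=(d+1)(t_d+1)
\]
with expiration time $B^d$, and queries at time $t_d$.

The stream has at most $dB+1$ intervals. By~\eqref{eq:nest}, all expiration times lie in $[B^d]$ and all endpoints lie in $[(d+1)B^d]$. Each player's expiration times increase, and the final point can be appended to the run of player $d$. So the stream is a concatenation of $d$ consistent streams.

We next determine which intervals are active at time $t_d$. If $a<j_i$, then $I_{i,a}$ expires no later than $t_i\le t_d$. If $a\ge j_i$, then it expires no earlier than $t_i+B^{d-i}>t_d$. Hence an inserted interval $I_{i,a}$ is active exactly when $a\ge j_i$. The point $p$ is active as well.
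\begin{itemize}
\item Suppose that $b=0$. No interval $I_{i,j_i}$ was inserted, so every active $I_{i,a}$ has $a\ge j_i+1$. Its left endpoint is at most $(d+1)t_d+d<p$. By~\eqref{eq:nest}, its right endpoint is at least
\[
(d+1)(t_i+B^{d-i})+i>(d+1)(t_d+1)=p.
\]
All active intervals contain $p$, and so $\OPT=1$.

\item Suppose that $b=1$. The intervals
\[
I_{i,j_i}=\big[(d+1)t_{i-1}+i,\ (d+1)t_i+i\big],\qquad i=1,\dots,d,
\]
are all active. Each of them ends one unit before the next begins, and the last ends at $p-1$. Together with $p$ they form $d+1$ disjoint intervals. The intervals of any one player share their left endpoint, so $\OPT=d+1$.
\end{itemize}
The last player therefore learns $b$ with probability at least $\frac23$, and Lemma~\ref{lem:chain} gives the bound.
\end{proof}

Simultaneous arrivals are not essential. One can schedule $I_{i,a}$ at time $(i-1)B+a+1$ and $p$ at time $dB+1$, and add $dB+1$ to all expiration times and to the query time. Note also that the optimum over \emph{all} inserted intervals is at most $d+1$. So the bound also rules out constant-factor algorithms that use $\OPT\cdot\polylog(nUT)$ space, which is the guarantee known for sliding windows~\cite{AK24}.

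\section{Proof of Lemma~\ref{lem:lost}}\label{app:lost}

\begin{proof}
We use induction on the operations. Both claims hold initially, when all sets are empty. A feeding step adds the new item $y$ to $X_x$ and to $Y_x$ for exactly the positions $x\le\lambda(y)$. No cell has been collapsed since $y$ arrived, so both claims are preserved.

Now consider a collapse of $[a,b)$. If $x$ is not interior to this cell, then neither $X_x$ nor the condition in (b) changes. If $x$ is interior, then $X_x$ becomes $X_b$. We have $X_b\subseteq Y_b\subseteq Y_x$ and $X_b\subseteq X_a$, so (a) is preserved.

To check (b) for an interior position $x$, let $y\in Y_x$. If $\lambda(y)<b$, then $y\notin X_b$, and the cell just collapsed contains $\lambda(y)$ and has $x$ in its interior. So both sides of (b) are true.

If $\lambda(y)\ge b$, consider any cell $w$ that contains $\lambda(y)$. We claim that $x$ is interior to $w$ if and only if $b$ is. If $x$ is interior to $w$, then so is $b$, because $x<b\le\lambda(y)$. If $b$ is interior to $w$, then $w$ contains $[a,b)$ by~\eqref{eq:laminar}, so $x$ is interior to $w$. Thus the condition in (b) is the same for $(x,y)$ as for $(b,y)$. Since $X_x=X_b$ after the collapse, claim (b) for $x$ follows from claim (b) for $b$.
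\end{proof}

\end{document}
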